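# Exponential Law for Chaos-Assisted Tunneling in Kerr-Cat Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the limit that chaos-assisted tunneling (CAT) places on a Kerr-cat qubit scales with the Kerr coefficient $K$. We treat the full driven oscillator and hold its classical phase space fixed, however chaotic it is around the two islands. For all drive frequencies outside a set whose measure vanishes with $K$, we prove that the quasienergy splitting and the logical error per period are at most of order $e^{-c\omega_0/K}$, where $\omega_0$ is the oscillator frequency. Conversely, if amplitude that leaves a well is absorbed, no state survives longer than $e^{C\omega_0/K}$ periods. The logarithm of the escape time is therefore of order $\omega_0/K$, and a given amount of chaos sets no floor on the error. The proof uses no random-matrix model and includes all nonlinear resonances.

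---

Error correction becomes cheaper when the hardware suppresses one type of error. The Kerr-cat qubit does this by storing information in two period-doubled oscillations of a driven nonlinear resonator [1,2]. In the static effective model, tunneling between the two oscillations is exponentially small in the photon number, and it vanishes at special detunings [3].

The driven device has further tunneling channels. Counter-rotating terms produce resonant tunneling peaks [4], and extra circuit modes produce multiphoton resonances [5]. Martínez, García-Mata and Wisniacki [6] found numerically that CAT [7] raises the splitting of a single-mode device by many orders of magnitude, and they proposed this as a fundamental limit. They compared their data with two estimates [8,9] that assume a structureless chaotic sea and negligible resonance chains.

Those estimates suggest an exponential law in the inverse effective Planck constant $1/\lambda$. However, resonance chains are resolved as $\lambda\to0$, and they enhance tunneling [10]. Computed splittings then show steps that depart from a simple exponential, and their origin is still debated [11]. The closest rigorous result for mixed phase space is Popov's construction of quasimodes on Kolmogorov-Arnold-Moser (KAM) tori of autonomous systems [12]. Its error is a stretched exponential, $\exp(-c/\lambda^{1/\varrho})$ with $\varrho>1$. A true exponential bound was recently proved for dissipative cat qubits [13], in a time-independent model stabilized by two-photon loss.

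In this Letter we prove the exponential law for the driven Hamiltonian of Ref. [6], and we show that the power of $\lambda$ in the exponent is optimal for the escape time. To our knowledge, no bound with this power was previously available for tunneling out of a nonintegrable KAM island.

In units $\hbar=\omega_0=1$, the Hamiltonian is

$$
\hat H_{\rm lab}(t)=\hat a^\dagger\hat a+\sum_{m=3}^4 g_m(\hat a+\hat a^\dagger)^m-i\Omega_d(\hat a-\hat a^\dagger)\cos\omega_dt. \tag{1}
$$

We write $T=2\pi/\omega_d$ for the drive period and $\hat U$ for the exact one-period propagator. We set

$$
g_3=\gamma_3\lambda^{1/2},\qquad g_4=\gamma_4\lambda,\qquad \Omega_d=f_d\lambda^{-1/2}, \tag{2}
$$

with $\gamma_4>0$ and $K_0=30\gamma_3^2-6\gamma_4>0$. The classical dynamics of $\sqrt\lambda\,a$ does not depend on $\lambda$. To leading order, the Kerr coefficient is $K=K_0\lambda$ and the squeezing strength is $\epsilon_2=2|\gamma_3|f_d$. Lowering $\lambda$ therefore enlarges the cat, $\bar n\simeq\epsilon_2/K$, while the Poincaré section stays the same.

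The wells are the two phases of an elliptic orbit of minimal period $2T$. In the time $s=\omega_dt/2$, its Birkhoff normal form is $\Omega J+\beta J^2+\dots$, where $J$ is the action measured from the orbit. We assume only that

$$
\Omega\notin\mathbb Q,\qquad \beta\ne0,\qquad \partial\Omega/\partial\omega_d\neq0. \tag{3}
$$

The Supplemental Material shows that (3) holds at almost every point of the stable branch that starts at weak drive, for as far as that branch extends. Nothing is assumed about the phase space away from the orbit.

**Theorem 1.** *Suppose (3) holds at some $(\omega_d,f_d)$, and fix $p\ge1$. There are an interval $\Lambda$ around this frequency and constants $c,\lambda_0>0$ with the following property. For each $\lambda<\lambda_0$ and each $\omega_d\in\Lambda$ outside a set of measure at most $\lambda^p$, there are orthonormal states $|C_\pm\rangle$ and a phase $\chi$ such that*

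$$
\big\|\hat U|C_\pm\rangle\mp e^{-i\chi}|C_\pm\rangle\big\|\le e^{-c/\lambda}. \tag{4}
$$

*Up to phases, the logical states $(|C_+\rangle\pm|C_-\rangle)/\sqrt2$ lie within $O(\lambda^{1/2})$ of the squeezed coherent states centered on the two wells.*

By the triangle inequality, every unit vector $|\Psi\rangle$ in the logical plane satisfies

$$
\big\|\hat U^{2m}|\Psi\rangle-e^{-2im\chi}|\Psi\rangle\big\|\le2\sqrt2\,m\,e^{-c/\lambda}. \tag{5}
$$

This bounds bit flips, phase errors and leakage together.

Equation (4) also bounds the splitting studied in Ref. [6]. A Floquet state with weight at least $1/4$ in the logical plane overlaps one of $|C_\pm\rangle$ by at least $1/\sqrt8$. Its eigenvalue is then within $\sqrt8\,e^{-c/\lambda}$ of $\pm e^{-i\chi}$. The quasienergies of any two such states differ, modulo $\omega_d/2$, by

$$
\Delta E\le\sqrt2\,\omega_d\,e^{-cK_0\omega_0/K}. \tag{6}
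$$

This holds even at an avoided crossing with a chaotic state.

A splitting can vanish by interference [3], so we state the converse for the escape from a well. Let $\hat n$ count quanta in the frame that follows one well, Eq. (S1). Fix $A,\kappa>0$, and add the absorbing term $-i\kappa$ on all states with $n>A/\lambda$. Let $S(m)$ be the survival probability after a time $2mT$, maximized over all initial states.

**Theorem 2.** *Under the same assumptions, there are $c,C>0$ such that for small $\lambda$ and all $m\ge1$,*

$$
1-m\,e^{-c/\lambda}\le S(m)\le\exp\!\big(-m\,e^{-C/\lambda}\big). \tag{7}
$$

*The right inequality holds for every $\omega_d\in\Lambda$. The left one holds outside a set of measure at most $\lambda^p$.*

The time $t_{\rm esc}$ at which $S$ falls to $1/2$ thus obeys, with new constants,

$$
c\,\frac{\omega_0}{K}\le\ln\frac{t_{\rm esc}}{T}\le C\,\frac{\omega_0}{K}. \tag{8}
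$$

The mechanism is as follows. Around one KAM torus, consider a layer of order $L=\ln^2\lambda$ quantum levels. Its quasienergies are almost equally spaced, and the spacing is badly approximated by rationals. At most one level can therefore be resonant with the cat state, and the wave function loses a factor $e^{-\sigma L}$ across the remaining levels, for a fixed $\sigma>0$.

Between two such layers there may be resonance chains and chaotic bands. For most drive frequencies, they amplify the wave function by at most a power of $1/\lambda$, which is negligible against $e^{\sigma L}$. The tori have positive measure, so there are of order $1/(\lambda L)$ layers. The factors multiply to $e^{-c/\lambda}$.

Each torus is used only to leading WKB order, which avoids the divergent series that limit normal-form methods. The use of a parameter average together with local decay comes from Anderson localization [14,15], and we use WKB theory in the Bargmann representation [16]. The converse is a unique-continuation estimate, in the spirit of lower bounds on resonance widths [17].

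These results are consistent with the numerics of Ref. [6]. There, $K$ is raised at fixed $\epsilon_2/K$, which changes the classical phase space. Equations (6) and (8) describe the direction in which that phase space is fixed. They allow steps in the splitting, but the steps must stay below an exponential envelope.

The results are asymptotic. We have not computed $c$, $C$ or $\lambda_0$, so we predict no lifetime for an existing device. Photon loss and extra modes [5] lie outside the model.

In summary, we have proved that at fixed classical dynamics the CAT error of a Kerr-cat qubit is exponentially small in $\omega_0/K$, and that the escape time has exactly this exponential order. As long as the period-doubled orbit is stable and nondegenerate, lowering $K$ at fixed $\epsilon_2$ and avoiding a small set of drive frequencies restores exponential protection without removing the chaos.

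---

# Supplemental Material for "Exponential Law for Chaos-Assisted Tunneling in Kerr-Cat Qubits"

This supplement (i) verifies condition (3), (ii) bounds the Green function across an annulus of KAM tori, and (iii) proves both theorems. Constants $c,C>0$ may change from line to line. They do not depend on $\lambda$ or on $\omega_d\in\Lambda$. Norms of $2\pi$-periodic functions of $s$ are $L^2$ norms with measure $ds/2\pi$, unless stated otherwise.

## Period-doubled orbits and the comoving frame

The classical Hamiltonian is

$$|a|^2+\gamma_3(a+\bar a)^3+\gamma_4(a+\bar a)^4-if_d(a-\bar a)\cos\omega_dt .$$

Put $f_d=\zeta f_1$ and $\omega_d/2=1-\zeta\Delta_1$, with $\zeta$ small. Substitute $a=a_{\rm lin}(t)+\sqrt\zeta\,\mathcal A\,e^{-i\omega_dt/2}$, where $a_{\rm lin}$ is the linear response. With $X=\mathcal Ae^{-i\omega_dt/2}+{\rm c.c.}$, the Hamiltonian for $\mathcal A$ is

$$
\zeta^{1/2}\gamma_3X^3+\zeta\big[\Delta_1|\mathcal A|^2+\gamma_4X^4+4\gamma_3f_1X^2\sin\omega_dt\big]+O(\zeta^{3/2}).
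$$

Two averaging steps and a constant rotation give the usual effective model,

$$
\zeta\big[\Delta_1|\mathcal A|^2-K_0|\mathcal A|^4+e_2(\mathcal A^2+\bar{\mathcal A}^2)\big]+O(\zeta^{3/2}),\qquad e_2=2|\gamma_3|f_1 .
$$

Its wells are nondegenerate. By the implicit function theorem they continue to an elliptic orbit of minimal period $2T$, with

$$\Omega=-\zeta\sqrt{8e_2(\Delta_1+2e_2)}+O(\zeta^{3/2}).$$

This expansion can be differentiated in $\Delta_1$, so $\partial\Omega/\partial\omega_d\ne0$ for small $\zeta$.

At $\Delta_1=0$, the bracket is $-K_0R^2$ plus a constant, where $R=|\mathcal A^2-\mathcal A_0^2|$ and $\mathcal A_0^2=e_2/K_0$. Using $\mathcal A^2$ as the integration variable, the area of a level curve in one well, divided by $\pi$, is

$$J=\frac{R^2}{4\mathcal A_0^2}\Big(1+\frac{R^2}{8\mathcal A_0^4}+\dots\Big).$$

Hence $-K_0R^2=-4e_2J+2K_0J^2+\dots$, and $\beta=2K_0+O(\zeta^{1/2})\neq0$.

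Call *stable branch* the connected family of elliptic $2T$-orbits that contains these. It is a real-analytic surface with local coordinates $(\omega_d,f_d)$. On it, $\beta$ has at most simple poles, located at $3\Omega\in\mathbb Z$. The functions $\partial\Omega/\partial\omega_d$ and $(1-e^{6\pi i\Omega})\beta$ are therefore analytic, and neither vanishes identically. So (3) holds almost everywhere on the branch.

Now fix a point where (3) holds. Displace along the orbit, and apply the Gaussian unitary that reduces the linearized flow to a uniform rotation. Scalar terms go into a phase. This gives a unitary $V(s)$, $2\pi$-periodic up to a constant phase, that turns the Floquet operator exactly into

$$
\mathcal K=-i\partial_s+\hat H(s),\qquad \hat H=\Omega\,\hat n+\lambda^{1/2}\hat H_3(s)+\lambda\hat H_4(s),\qquad \hat n=\hat b^\dagger\hat b. \tag{S1}
$$

Here $\hat H_m$ is a constant times $(\ell(s)\hat b+\bar\ell(s)\hat b^\dagger)^m$. The function $\ell$ is periodic, analytic in $s$ and $\omega_d$, and never zero. In particular, $\hat H$ changes $n$ by at most 4.

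Set $N=\lceil p\rceil+4$. Choose $\Lambda$ so small that on it $\beta\ne0$, $\partial\Omega/\partial\omega_d\ne0$, and $n\Omega\notin\mathbb Z$ for $1\le n\le6N$.

## Invariant tori and their complex phases

Let $\xi$ be a small number, independent of $\lambda$, and put $h=\lambda/\xi^2$. We use the Bargmann representation

$$\sqrt h\,\hat b^\dagger=z,\qquad \sqrt h\,\hat b=h\partial_z,\qquad |n\rangle=z^n/\sqrt{h^nn!}.$$

In normal order, $h\hat H=\mathsf H(z,h\partial_z,s)+O(h)$, where the correction is also a polynomial in $z$ and $h\partial_z$. The classical symbol is

$$\mathsf H(z,w,s)=\Omega zw+\xi H_3+\xi^2H_4 .$$

Hamilton's equations are $\dot z=i\mathsf H_w$ and $\dot w=-i\mathsf H_z$. Real phase space is $w=\bar z$. We write $x=\ln|z|$.

**Lemma 1.** *There is $\sigma\in(0,1/100]$ for which the following holds, with $\delta=\sigma^2/100$ and $\eta=\delta/10$. For every small enough $\xi$ there are $\alpha>0$ and, for each $\omega_d\in\Lambda$, a closed set $\mathcal C\subset[1,1+\eta]$ of measure at least $\eta/2$. Each $I\in\mathcal C$ labels an invariant torus $z=e^{iY_I(\theta,s)}$, $\dot\theta=\varpi_I$, whose section at time $s$ we call $\Gamma_I$. It has these properties.*

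*(a) $|Y_I-\theta|\le\delta$ for $|{\rm Im}\,\theta|\le10\sigma$, and ${\rm dist}(m\varpi_I,\mathbb Z)\ge\alpha/m^2$ for all integers $m\ne0$.*

*(b) There is a periodic function $W_I=I\ln z+\tfrac12+u_I(z,s)+i\vartheta_I(s)$, with $\vartheta_I$ real, that solves*

$$-i\partial_sW_I+\mathsf H(z,\partial_zW_I,s)=e_I$$

*for a real constant $e_I$. On $\Gamma_I$, $\partial_zW_I=\bar z$ and ${\rm Re}\,W_I=|z|^2/2$.*

*(c) For $u=\sum_m u_m(s)z^m$, let $[u]=\sum_m e^{6\sigma|m|}\sup_s|u_m|$. Then $[u_I]\le\delta$ and $[u_I-u_{I'}]\le\delta|I-I'|$.*

*(d) ${\rm Re}\,W_I-|z|^2/2$ is at most $0$ for $|x|\le\sigma$, and at most $-\sigma^2/5$ for $0.49\sigma\le|x|\le\sigma$.*

*Proof.* We use Theorem A of Ref. [18], with Diophantine exponent 2 and a fixed angular width $s_0$. It concerns $\omega\cdot\mathbf p+P$, where $P$ is real analytic for $|\mathbf p|<r$, $|{\rm Im}\,\mathbf q|<s_0$ and $\omega$ within $\alpha s_0^3$ of the $\alpha$-Diophantine frequencies. If $|P|/(\alpha r)$ is small enough, each such frequency is carried by an invariant torus, at a shifted value of the parameter $\omega$. The embedding is analytic for $|{\rm Im}\,\theta|<s_0/2$. It differs from the trivial embedding by $O(|P|/\alpha r)$, with Lipschitz constant $O(|P|/\alpha^2r)$ in $\omega$. The shift is $O(|P|/r)$, with Lipschitz constant $O(|P|/\alpha r)$.

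A periodic canonical map ${\rm id}+O(\xi)$ brings $\mathsf H$ to the Birkhoff form $\Omega J+\xi^2\beta J^2+O(\xi^3)$. Take time as the second angle. Its frequency is 1 and is not shifted, because $P$ does not depend on the conjugate action. Choose $\sigma<s_0/20$.

Expand about $J\in[1,1+\eta]$ with $r=\xi^{1/2}$ and $\alpha=\alpha_0\xi^2$. Then $|P|=O(\xi^3)$. The frequency interval has length $2|\beta|\xi^2\eta$, and its non-Diophantine fraction is $O(\alpha_0/\eta)$. We fix $\alpha_0$ so that this fraction is small.

Label each torus by $I=(\text{area enclosed})/\pi$. Then $Y_I=\theta-\tfrac i2\ln I+O(\xi^{1/2})$, and the error also has Lipschitz constant $O(\xi^{1/2})$ in $I$. This proves (a), after decreasing $\alpha$ by a constant factor, and the bound on the measure.

Invert $z=e^{iY_I}$. The complexified torus is then a graph $w=I/z+O(\xi^{1/2})$ over $|x|\le7\sigma$, again with Lipschitz control of the error. Its residue is exactly $I$, since $\oint\bar z\,dz=2i\times\text{area}$. Let $W_I$ be a primitive of $w$ in $z$.

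On $\Gamma_I$ we have ${\rm Re}\,dW_I=d|z|^2/2$. We can therefore choose the real constant term so that ${\rm Re}\,W_I=|z|^2/2$ there. This choice gives

$$u_I=\tfrac12(I-I\ln I-1)+O(\xi^{1/2}),$$

in both the norm and the Lipschitz sense, which proves (c).

Invariance of the graph says that $-i\partial_sW_I+\mathsf H$ has zero $z$-derivative, so it is a function $e(s)$. Differentiating ${\rm Re}\,W_I=|z|^2/2$ along a trajectory gives ${\rm Re}\,\partial_sW_I=0$ on $\Gamma_I$. Hence $e(s)$ is real, and a periodic $\vartheta_I$ makes it constant. This proves (b).

Finally, along a ray, ${\rm Re}\,W_I-|z|^2/2$ vanishes together with its derivative where the ray meets $\Gamma_I$. This happens at $|x|\le\delta$. Its second $x$-derivative is $-2e^{2x}+\partial_x^2{\rm Re}\,u_I$, which is at most $-1.9$ by (c). This proves (d). ∎

## Crossing one torus

Put $t_\pm=e^{\pm\sigma}$ and $M=\lfloor t_+/h\rfloor$. Let $Q$ project on the *window* $t_-/h\le n\le M$, and let $B$ project on its four highest sites. In this section and the next, $E$ is real and we assume

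$$
\mathcal G=(Q\mathcal KQ-E)^{-1},\qquad\|\mathcal G\|\le h^{-b}, \tag{S2}
$$

for a fixed $b$. The sign $\lesssim$ means "at most a fixed power of $1/h$ times". Set $L=\lceil\ln^2h\rceil$, so that $e^{cL}$ exceeds every such power as $h\to0$.

The operators $\mathcal K$ and $Q$ also act on Laurent series in $z$. We use two elementary bounds. A Fock vector $\phi$ satisfies

$$|\phi(z)|\le\|\phi\|\,e^{|z|^2/2h}. \tag{S3}$$

For a Laurent series $F$, Cauchy's estimate and Stirling's formula bound the component along $|n\rangle$, $n\geq1$:

$$|\langle n|F\rangle|\le Cn^{1/4}\sup_{|z|^2=hn}|F|\,e^{-|z|^2/2h}. \tag{S4}$$

For $F=\sum_\nu F_\nu(s)z^\nu$ we write

$$|F|_x=\sum_\nu e^{x\nu}\|F_\nu\|,\qquad \|F\|_\sigma=\sum_\nu e^{\sigma|\nu|}\|F_\nu\|.$$

A *source on the torus $I$* is a function $r=e^{W_I/h}\rho$, where $\rho$ has exponents $\nu\in\mathbb Z-I/h$ and $\|\rho\|_\sigma<\infty$. It is single valued. By (S4) and Lemma 1(d), $\|Qr\|\lesssim\|\rho\|_\sigma$.

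The next lemma replaces a source by a much weaker one on a larger torus, with almost no change in the response at the top of the window.

**Lemma 2.** *Let $I,I'\in\mathcal C$ with $D=(I'-I)/h\ge30L$. Let $r=e^{W_I/h}\rho$ be a source, and let $v$ be supported on the four lowest sites of the window. Put $\mathcal N=\|\rho\|_\sigma+\|v\|$. For small $h$ there is a source $r'=e^{W_{I'}/h}\rho'$ such that*

$$
\|\rho'\|_\sigma\le e^{-\sigma L}\mathcal N,\qquad\|B\mathcal G(Qr+v)-B\mathcal GQr'\|\le e^{-\sigma^2/6h}\mathcal N .
$$

*If $r=0$, then $I'$ may be any point of $\mathcal C$.*

*Proof.* We write $W',Y,\varpi,\Gamma$ for the data of the torus $I'$.

*Step 1: the equation near the new torus.* Let $\phi=\mathcal G(Qr+v)$. It is a polynomial in $z$ with $\|\phi\|\lesssim\mathcal N$. It satisfies

$$(\mathcal K-E)\phi=r+d_-+d_+,\qquad d_-+d_+=v+(1-Q)(\hat H\phi-r).$$

Here $d_-$ collects the powers $n<t_-/h+4$, and $d_+$ collects the powers $n>M$.

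Apply Cauchy's estimate on the circles $|z|^2=t_\pm$, using (S3) and Lemma 1(d). The coefficient of $z^n$ in $d_\pm$ is then $\lesssim\mathcal Ne^{t_\pm/2h}t_\pm^{-n/2}$. Summing the geometric series and using Lemma 1(c) gives

$$
\begin{aligned}
|e^{-W'/h}d_\pm|_x&\lesssim\mathcal N\exp\frac1h\Big[\frac{t_\pm-t_\pm\ln t_\pm-1}{2}+(t_\pm-I')x+\delta\Big]\\
&\le\mathcal Ne^{-\sigma^2/5h}.
\end{aligned}\tag{S5}
$$

This holds for $-\delta\le x\le\sigma$ in the case of $d_-$, and for $-\sigma\le x\le\delta$ in the case of $d_+$. In the last step we used that the fraction is $-\sigma^2/4+O(\sigma^3)$.

Put $f=e^{-W'/h}\phi$ and $g=e^{-W'/h}r$. Up to a phase depending on $s$, we have $g=z^{-D}e^{(u_I-u_{I'})/h}\rho$. Lemma 1(c) therefore gives

$$|g|_x\le e^{-(x-\delta)D}\mathcal N,\qquad0\le x\le\sigma. \tag{S6}$$

By (S3) and Lemma 1(b), $|f|\le\|\phi(s)\|$ on $\Gamma$.

The equation for $f$ is

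$$(\mathcal K'-E)f=g+e^{-W'/h}(d_-+d_+),\qquad \mathcal K'=e^{-W'/h}\mathcal Ke^{W'/h}.$$

The Hamilton-Jacobi equation makes the term of order $1/h$ a constant:

$$
\mathcal K'=-i\partial_s+\mathsf H_w(z,\partial_zW',s)\,\partial_z+\frac{e_{I'}}h+k(z,s)+h\sum_{j=0}^4a_j(z,s;h)(z\partial_z)^j. \tag{S7}
$$

The coefficient $\mathsf H_w$ and the functions $k$ and $a_j$ are analytic and uniformly bounded for $|x|\le5.5\sigma$.

*Step 2: a stretch with no resonant level.* In the coordinates $(\theta,s)$, the first two terms of (S7) become $-i(\partial_s+\varpi\partial_\theta)$. Solve

$$-i(\partial_s+\varpi\partial_\theta)q+k=\bar k,$$

where $\bar k$ is the mean of $k$. By Lemma 1(a), $q$ and its $\theta$-derivatives are uniformly bounded for $|{\rm Im}\,\theta|\le4\sigma$.

Expand $f=e^q\sum_\nu F_\nu(s)e^{i\nu\theta}$, with $\nu\in\mathbb Z-I'/h$. Then $\|F_\nu\|\lesssim\mathcal N$ uniformly in $\nu$, and

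$$
(-i\partial_s+\varpi\nu+e_*)F_\nu=\sum_{\nu'}R_{\nu\nu'}F_{\nu'}+S_\nu,\qquad|R_{\nu\nu'}|\le Ch(1+|\nu'|)^4e^{-4\sigma|\nu-\nu'|}.
$$

Here $e_*=e_{I'}/h+\bar k-E$, and $S_\nu$ are the Fourier coefficients of $e^{-q}[g+e^{-W'/h}(d_-+d_+)]$.

For $|\nu|\le7L$ we have $\|S_\nu\|\lesssim e^{-6\sigma L}\mathcal N$. For the terms $d_\pm$ this follows from (S5). For $g$, shift the contour to ${\rm Im}\,\theta=-\sigma/2$. By (S6), this gives the factor $e^{7\sigma L/2-(\sigma/2-2\delta)D}\le e^{-6\sigma L}$.

By Lemma 1(a), at most one $\nu\in[-7L,7L]$ has

$${\rm dist}(\varpi\nu+e_*,\mathbb Z)<\frac{\alpha}{2(14L)^2}.$$

Choose $\nu_*=4L$ or $\nu_*=-4L$ so that the interval $|\nu-\nu_*|\le3L$ avoids it. On this interval, the operator on the left has an inverse of norm at most $CL^2$.

Define

$$\mathcal U=\sup_\nu e^{-2\sigma|\nu-\nu_*|}\|F_\nu\|.$$

Indices outside the interval contribute $\lesssim e^{-6\sigma L}\mathcal N$ to this supremum. Indices inside contribute at most $ChL^6\,\mathcal U+CL^2\max_{|\nu|\le7L}\|S_\nu\|$. Since $hL^6\to0$, we conclude that

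$$\mathcal U\lesssim e^{-6\sigma L}\mathcal N. \tag{S8}$$

*Step 3: cutting in that stretch.* Return to the expansion $f=\sum_\mu f_\mu z^\mu$. Integration along $\Gamma$ gives

$$
f_\mu=\sum_\nu F_\nu\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^q\,(\partial_\theta Y)\,e^{-i\mu(Y-\theta)}\,e^{i(\nu-\mu)\theta}.
$$

A contour shift bounds each integral by $Ce^{\delta|\mu|-4\sigma|\nu-\mu|}$. Hence

$$
\|f_\mu\|\lesssim e^{\delta|\mu|}\mathcal N,\qquad\|f_\mu\|\le C\,\mathcal U\,e^{\delta|\mu|+2\sigma|\mu-\nu_*|}. \tag{S9}
$$

Let $\Pi$ keep the powers $z^\mu$ with $\mu\ge\nu_*$, and put $\phi'=e^{W'/h}\Pi f$. Then

$$(\mathcal K-E)\phi'=e^{W'/h}\rho'+d_+,$$

where

$$
\rho'=[\mathcal K',\Pi]f+\Pi g+\Pi(e^{-W'/h}d_-)-(1-\Pi)(e^{-W'/h}d_+).
$$

The commutator connects only indices $\mu,\nu$ on opposite sides of $\nu_*$. By (S7), its entries are at most

$$C(1+|\nu|)^4e^{-4\sigma(|\mu-\nu_*|+|\nu-\nu_*|)}.$$

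With (S8) and (S9), this gives

$$\|[\mathcal K',\Pi]f\|_\sigma\le CL^4e^{4(\sigma+\delta)L}\,\mathcal U\lesssim e^{-(2\sigma-4\delta)L}\mathcal N .$$

For any $F$ we have $\|\Pi F\|_\sigma\le e^{8\sigma L}|F|_\sigma$ and $\|(1-\Pi)F\|_\sigma\le e^{8\sigma L}|F|_{-\sigma}$. By (S5) and (S6), the other three terms of $\rho'$ are therefore $\lesssim e^{-20\sigma L}\mathcal N$. This proves the first claim.

*Step 4: back to the window.* The first bound in (S9) gives

$$|\Pi f|_x\lesssim e^{3\sigma L}\mathcal N\quad\text{at }x=-\tfrac\sigma2+O(h),$$

$$|(1-\Pi)f|_x\lesssim e^{3\sigma L}\mathcal N\quad\text{at }x=\tfrac\sigma2+O(h).$$

Now apply (S4) and Lemma 1(d). The components of $\phi'$ within four sites of the lower edge of the window are $\lesssim e^{3\sigma L-\sigma^2/5h}\mathcal N$. So are the components of $\phi-\phi'$ within four sites of the upper edge.

Since $\phi$ vanishes above the window, the same bound holds for both $Q\hat H(1-Q)\phi'$ and $B(\phi-\phi')$. Finally, $Qd_+=0$, so

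$$Q\phi'=\mathcal GQr'-\mathcal GQ\hat H(1-Q)\phi' .$$

Applying $B$ and using (S2) proves the second claim. ∎

## Crossing the annulus

**Proposition.** *Assume (S2). For small $h$, every $v$ supported on the four lowest sites of the window satisfies*

$$\|B\mathcal Gv\|\le e^{-\sigma\eta/70h}\,\|v\|. \tag{S10}$$

*Proof.* Let $I_1=\min\mathcal C$, and let $I_{j+1}$ be the smallest point of $\mathcal C$ that is at least $I_j+30Lh$. The intervals $[I_j,I_j+30Lh)$ cover $\mathcal C$. The number $j_*$ of points therefore satisfies $\eta/(60Lh)\le j_*\le1/h$.

Apply Lemma 2 first with $r=0$ and $I'=I_1$. Then apply it with $v=0$ to each consecutive pair of tori. The resulting sources obey $\|\rho_j\|_\sigma\le e^{-j\sigma L}\|v\|$. Thus

$$
\|B\mathcal Gv\|\le\|\mathcal GQr_{j_*}\|+j_*e^{-\sigma^2/6h}\|v\|\lesssim e^{-\sigma\eta/60h}\|v\| .
$$

For small $h$ this implies (S10). ∎

## Construction of the cat states

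We now prove Theorem 1. The remaining task is to establish (S2) at the quasienergy of the well state.

*An approximate state.* Apply Rayleigh-Schrödinger perturbation theory in $\lambda^{1/2}$ to (S1), through order $2N$. Only the denominators $n\Omega+j$ occur, with $j\in\mathbb Z$, $0\le n\le6N$ and $(n,j)\neq(0,0)$. None of them vanishes on $\Lambda$. We obtain a real $\tilde E=O(\lambda^{1/2})$ and a periodic $\tilde\psi=|0\rangle+O(\lambda^{1/2})$, supported on $n\le6N$, with

$$(\mathcal K-\tilde E)\tilde\psi=O(\lambda^N)$$

uniformly in $s$. This equation makes $\|\tilde\psi(s)\|$ constant up to $O(\lambda^N)$, so we may normalize $\tilde\psi$ at each $s$.

Gram-Schmidt orthogonalization of $\tilde\psi,|1\rangle,\dots,|6N\rangle$ gives a periodic unitary $\mathcal R=1+O(\lambda^{1/2})$ with $\mathcal R|0\rangle=\tilde\psi$. It is the identity for $n>6N$. All these objects are analytic in $\omega_d$, and the estimates also hold for their $\omega_d$-derivatives.

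Let $P_M$ project on $n\le M$. Then

$$
\mathcal R^\dagger P_M\mathcal KP_M\mathcal R=(-i\partial_s+\tilde E)\oplus\mathcal K_1+O(\lambda^N), \tag{S11}
$$

where $\mathcal K_1$ acts on the sites $1\le n\le M$.

*Exceptional frequencies.* On these sites $\lambda n\le\xi^2t_+$. The banded operator $\lambda^{1/2}\hat H_3+\lambda\hat H_4$ and its $\omega_d$-derivative are therefore bounded, as quadratic forms, by $C\xi\hat n$, with $C$ independent of $\xi$. The rotation $\mathcal R$ adds only $O(\lambda^{1/2})$.

Take $\xi$ small compared with $|\partial\Omega/\partial\omega_d|$. Then, for one choice of sign,

$$c\le\pm\,\partial\mathcal K_1/\partial\omega_d\le C/\lambda .$$

The same holds for $Q\mathcal KQ$.

Modulo 1, each of these two operators has at most $M$ eigenvalue branches. They can be chosen analytic in $\omega_d$, because they are the eigenphases of an analytic family of finite unitary matrices. By the Hellmann-Feynman theorem, each branch minus $\tilde E$ is monotone, with slope between $c/2$ and $2C/\lambda$ in absolute value.

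Put $\tau=\lambda^{p+3}$. Each branch comes within $\tau$ of $\tilde E$, modulo 1, on $O(1/\lambda)$ intervals of length $O(\tau)$. The union over all branches has measure $O(\tau/\lambda^2)$, which is below $\lambda^p$ for small $\lambda$. We exclude this set.

*The exact truncated state.* For the remaining frequencies, $\tilde E$ is a simple eigenvalue of the direct sum in (S11), isolated by a gap $\tau$. Since $\lambda^N/\tau\le\lambda$, the operator $P_M\mathcal KP_M$ has an eigenvalue $E=\tilde E+O(\lambda^N)$ with a normalized eigenvector $\psi=\tilde\psi+O(\lambda)$.

The difference $\psi-\tilde\psi$ solves the truncated equation with a source $O(\lambda^N)$, so this estimate holds at every $s$. Moreover $\|\mathcal G\|\le2/\tau$, which is (S2).

The eigenvalue equation gives $Q\psi=\mathcal Gv$, with $v=-Q\hat H(1-Q)\psi$. This $v$ is supported on the four lowest sites of the window, and $\|v\|\le C/\lambda$. The Proposition then yields $\|B\psi\|\le e^{-c/\lambda}$. For the untruncated operator, we obtain

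$$
\|(\mathcal K-E)\psi\|=\|(1-P_M)\hat HB\psi\|\le e^{-c/\lambda}. \tag{S12}
$$

*The doublet.* Put $\Psi(s)=e^{-iEs}V(s)\psi(s)$, and define $\chi$ by $\Psi(2\pi)=e^{-2i\chi}\Psi(0)$. One drive period is an interval $\pi$ in $s$. By Duhamel's formula and (S12), $\hat U$ maps $\Psi(0)$ to $\Psi(\pi)$, and $\Psi(\pi)$ to $\Psi(2\pi)$, with errors $O(e^{-c/\lambda})$.

The vectors $\Psi(0)\pm e^{i\chi}\Psi(\pi)$ are thus approximate eigenvectors of $\hat U$, with eigenvalues $\pm e^{-i\chi}$.

Up to phases, $\Psi(0)$ and $\Psi(\pi)$ lie within $O(\lambda^{1/2})$ of the Gaussian states $V(0)|0\rangle$ and $V(\pi)|0\rangle$. These are centered on distinct classical points, because the orbit has minimal period $2T$. Both approximate eigenvectors therefore have norm $\sqrt2+O(\lambda^{1/2})$.

Since $\hat U$ is unitary and the two eigenvalues are opposite, the overlap of these vectors is $O(e^{-c/\lambda})$. Orthonormalizing them and decreasing $c$ gives (4). ∎

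## Limit on the escape time

We now prove Theorem 2. For the left inequality, choose $\xi$ with $\xi^2t_+\le A$. The absorber then annihilates the state $\psi$ of (S12). The absorbing evolution is a contraction, so Duhamel's formula gives $S(m)\ge1-me^{-c/\lambda}$ after decreasing $c$.

For the right inequality, set $M_A=\lfloor A/\lambda\rfloor$. Let $\psi(s)$ be any solution of the absorbing equation with $\|\psi(0)\|=1$, and define

$$w^2=\int_0^{2\pi}\|(1-P_{M_A})\psi\|^2\,ds .$$

Then $\|\psi(2\pi)\|^2=1-2\kappa w^2$. It suffices to show that $w\ge e^{-C/\lambda}$, since $S(m)\le S(1)^m$. We may assume $w\le\lambda^2$.

Let $\varphi$ solve the Hermitian equation truncated to $n\le M_A+4$, with $\varphi(0)=P_{M_A+4}\psi(0)$. All matrix elements involved are $O(1/\lambda)$. Duhamel's formula gives

$$\|\varphi(s)-P_{M_A+4}\psi(s)\|\le Cw/\lambda .$$

In particular, the constant norm of $\varphi$ is at least $1/2$.

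The four components $\varphi_n$ with $n>M_A$ have $L^2$ norm $O(w/\lambda)$, and their derivatives are $O(1/\lambda)$. They are therefore bounded by $Cw^{1/2}/\lambda$ on $[0,2\pi]$.

Choose a complex disc $|s-\pi|\le y_0$ on which $\ell$ and the continuation of $\bar\ell$ are analytic and nonzero. On this disc, $\varphi$ is analytic and $\|\varphi\|\le e^{C/\lambda}$ by Gronwall's inequality. Apply the two-constants theorem to each half disc. For an absolute constant $\theta_0>0$, it gives

$$|\varphi_n(s)|\le w^{\theta_0}e^{C/\lambda}\qquad\text{for }n>M_A,\ |s-\pi|\le y_0/2 .$$

We now propagate this bound down the Fock ladder. With $\varphi_m=0$ for $m>M_A+4$, row $n+4$ of the equation reads

$$
H_{n+4,n}\,\varphi_n=i\partial_s\varphi_{n+4}-\sum_{j=1}^8H_{n+4,n+j}\,\varphi_{n+j}.
$$

Because $\gamma_4>0$ and $\bar\ell\ne0$, we have $|H_{n+4,n}|\ge c\lambda(n+1)^2$ on the disc.

Let $X_n$ be the maximum of $|\varphi_m(s)|$ over $m\ge n$ and

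$$|s-\pi|\le\frac{y_0}{4}\Big(1+\frac{n}{M_A+1}\Big).$$

Cauchy's estimate bounds the derivative in the row equation by $CX_{n+1}/\lambda$. Hence $X_n\le CX_{n+1}/[\lambda(n+1)]^2$ for $0\le n\le M_A$. Multiplying these inequalities gives

$$
X_0\le\left[\frac{(\sqrt C/\lambda)^{M_A+1}}{(M_A+1)!}\right]^2X_{M_A+1}\le e^{2\sqrt C/\lambda}\,X_{M_A+1}\le w^{\theta_0}e^{C'/\lambda}.
$$

On the other hand, $\sqrt{M_A+5}\,X_0\ge\|\varphi(\pi)\|\ge1/2$. Therefore $w\ge e^{-C''/\lambda}$, which completes the proof. ∎
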